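\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{res}[thm]{Result}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\f}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Nonexistence of Permutation Binomials]{A Uniform Nonexistence Theorem for Permutation Binomials of $\f_{q^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the binomials $f=X^n(X^{d(q-1)}+a)$ over $\f_{q^2}$ with $d\mid q+1$ and $a^{q+1}\ne 0,1$, and prove three results. (1) If $d\ge3$ and $q$ exceeds a bound that depends only on $d$, then $f$ does not permute $\f_{q^2}$ for any $n$. (2) If $d\ge 2$, $q\ge 4d^2(d+2|n-d|)^2$ and $f$ permutes $\f_{q^2}$, then $d=2$ and $n\in\{1,3\}$. (3) If $d=3$, $q$ is even and $f$ permutes $\f_{q^2}$, then $q=8$. The first result, whose bound is not explicit, completes the classification for each $d$ up to finitely many $q$. The second answers a question of Hou and Pallozzi Lavorante. The third settles a conjecture of Tu, Zeng, Jiang and Li.
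\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. A binomial that induces a bijection of a finite field is called a permutation binomial (PB) of that field. This paper concerns the PBs of $\f_{q^2}$ of the form
\[
f(X)=X^n(X^{d(q-1)}+a),\qquad n,d\in\Z^+,\quad a\in\f_{q^2}^*.
\]
A suitable substitution $X\mapsto X^s$ with $\gcd(s,q^2-1)=1$ keeps $a$ and turns $d$ into $\gcd(d,q+1)$; see \cite[\S2]{HPL}. We therefore assume throughout that $d\mid q+1$. The following results are known.

\begin{res}[{\cite[Corollary~5.3]{Zieve13}}]\label{R1}
When $a^{q+1}=1$, $f$ is a PB if and only if $\gcd(n,q-1)=\gcd(n-d,q+1)=1$ and $(-a)^{(q+1)/d}\ne1$.
\end{res}

\begin{res}[{\cite[Theorem~4.2]{Hou16}}]\label{R2}
When $d=1$, $f$ is a PB if and only if $a^{q+1}\ne1$, $\gcd(n,q-1)=1$ and $q+1\mid n-1$.
\end{res}

\noindent(For the analogue over an arbitrary extension of $\f_q$, see \cite{Fan,NPYY}.)

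\begin{res}[{\cite[Theorem~1.2]{TF}}]\label{R3}
Let $d=2$, $a^{q+1}\ne1$, $L=(q+1)/2$, $z=(-a)^L$ and $m=n-2$. Then $f$ is a PB if and only if $\gcd(n,q-1)=1$ and, after possibly replacing $(m,z)$ with $(-m,z^{-1})$, one of the following holds, where the congruences are modulo $L$.
\begin{itemize}
\item[(i)] $m\equiv-1$ and $z=3$.
\item[(ii)] $m\equiv0$ and $z^2=-1$.
\item[(iii)] $2m\equiv-1$ and $z^2-2z+5=0$.
\item[(iv)] $q=11$, $m\equiv3$ and $z=2$.
\end{itemize}
\end{res}

\begin{res}[\cite{TZJL}]\label{R4}
Let $d=3$, $a^{q+1}\ne1$ and $q=2^e$, where $e\ge5$ is odd. If $3\nmid e$, then $f$ is not a PB. If $3\mid e$, the same is true for all $n$ outside a set of proportion about $1/40$. It is conjectured to be true for all $n$.
\end{res}

\begin{res}[{\cite[Theorems~1.9 and 1.10]{HPL}}]\label{R5}
Let $d\ge2$, $a^{q+1}\ne1$ and $q\ge(2\max\{n,2d-n\})^4$. Then $f$ is not a PB in each of the following cases.
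\begin{itemize}
\item[(i)] $d=3$ and $q$ is even.
\item[(ii)] $n\le d-2$ and $\gcd(d,n+1)$ is a power of $2$.
\item[(iii)] $n\ge d+2$, $\gcd(d,n-1)$ is a power of $2$, and either $n<2d$ or $\gcd(n-d,q-1)=1$.
\end{itemize}
\end{res}

\noindent(The case $n=1$ goes back to \cite{Hou18}.)

\medskip

Hou and Pallozzi Lavorante obtained Result~\ref{R5} as evidence for the following.

\begin{ques}[{\cite[Question~1.8]{HPL}}]\label{Q}
Let $n\ge1$ and $d\ge2$ be given, and let $q$ be large. Is every PB $f$ with $a^{q+1}\ne1$ equivalent, in the sense of \cite[\S2]{HPL}, to one with $(n,d)=(1,2)$?
\end{ques}

Result~\ref{R5} and Question~\ref{Q} deal with exponents that are small compared with $q$, whereas a classification has to allow $n$ to vary with $q$. Our main theorem places no condition on $n$.

\begin{thm}\label{T1}
For each $d\ge3$ there is a constant $q_0(d)$ with the following property. If $q\ge q_0(d)$, $d\mid q+1$ and $a^{q+1}\ne1$, then $X^n(X^{d(q-1)}+a)$ is not a PB of $\f_{q^2}$ for any $n\ge1$.
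\end{thm}

Thus for every $d$, Results~\ref{R1}--\ref{R3} list all the PBs, apart from those over finitely many fields. The proof uses compactness and gives no value for $q_0(d)$. The next two theorems are explicit.

\begin{thm}\label{T2}
Let $2\le d\mid q+1$, $a^{q+1}\ne1$ and $q\ge4d^2(d+2|n-d|)^2$. If $f$ is a PB of $\f_{q^2}$, then $d=2$ and $n\in\{1,3\}$.
\end{thm}

Theorem~\ref{T2} removes conditions (i)--(iii) from Result~\ref{R5}. Its bound on $q$ is always smaller, and is quadratic rather than quartic in $n$. Since the PBs with $(n,d)=(3,2)$ are equivalent to PBs with $(n,d)=(1,2)$ \cite[Example~2.3]{HPL}, the answer to Question~\ref{Q} is yes.

\begin{thm}\label{T3}
Let $q=2^e$ with $e$ odd, and let $a^{q+1}\ne1$. Then $X^n(X^{3(q-1)}+a)$ is a PB of $\f_{q^2}$ if and only if $q=8$, $\gcd(n,21)=1$, and $a^3$ is a root of $X^3+X^2+1$ or of $X^3+X+1$ according as $n\equiv1$ or $2\pmod3$.
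\end{thm}

This proves the conjecture in Result~\ref{R4}. The case $n=1$ was determined in \cite{HL}.

We now fix some notation. Let $\mu_k$ be the group of $k$th roots of unity. From now on $a^{q+1}\ne1$. For $m\in\Z$, put
\begin{gather*}
L=\frac{q+1}d,\qquad z=(-a)^L,\qquad A=z^d=a^{q+1}\in\f_q\setminus\{0,1\},\\
M(X)=\frac{a^qX+1}{X+a},\qquad G(X)=X^mM(X^d),\qquad R(U)=\frac{1-AU}{1-U}=aM(-aU).
\end{gather*}
We call the triple $(q,m,a)$ {\em admissible} if $G$ permutes $\mu_{q+1}$.

\begin{lem}\label{basic}\
\begin{itemize}
\item[(i)] $f$ is a PB if and only if $\gcd(n,q-1)=1$ and $(q,n-d,a)$ is admissible.
\item[(ii)] $(q,m,a)$ is admissible if and only if $\gcd(m,d)=1$ and $Y^mM(Y)^d$ permutes $\mu_L$.
\item[(iii)] If $(q,m,a)$ is admissible, so is $(q,-m,a^{-1})$.
\end{itemize}
\end{lem}

\begin{proof}
On $\mu_{q+1}$ we have $G(x)=x^{m+d}(x^d+a)^{q-1}$, so (i) is the standard criterion \cite[Lemma~2.1]{Zieve09}. For (ii), note that $G(\eta x)=\eta^mG(x)$ for $\eta\in\mu_d$ and that $G(x)^d=y^mM(y)^d$ with $y=x^d$. Finally, $a^{1-q}G(1/X)$ is the function attached to $(q,-m,a^{-1})$.
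\end{proof}

Section~2 studies the curves on which a function $U^{-\alpha}R(U)^\beta$ takes proportional values. Together with the Hasse--Weil bound, this is enough for Theorem~\ref{T2}. The bound is of no use when $n$ is comparable to $q$, so for Theorem~\ref{T1} we pass to a limit of hypothetical PBs as $q\to\infty$. In Section~3 we show, using power sums, that the limiting exponent must be rational. A rational exponent leads to a multiplicative relation among algebraic functions, which is ruled out by the curves of Section~2. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~4, 5 and 6.

\section{A Family of Curves}

Let $K$ be an algebraically closed field of characteristic $p\ge0$, let $A\in K\setminus\{0,1\}$, and let
\[
g_0(U)=U^{-\alpha}R(U)^\beta,\qquad \alpha,\beta\in\Z^+,\quad\gcd(\alpha,\beta)=1.
\]
Suppose that $u\ne u'$ are transcendental over $K$ and satisfy $g_0(u')=\zeta g_0(u)$, where $\zeta\in K^*$. Put $E=K(u,u')$. As in \cite{Hou18,HPL}, we first solve a quadratic equation and then extract roots. Here both steps are controlled by a count of singular points.

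Choose $c\in K$ with $c^\beta=\zeta$, taking $c=1$ if $\zeta=1$. The map $w\mapsto(w^\beta,cw^\alpha)$ is an isomorphism from $K^*$ onto the curve $y^\beta=\zeta x^\alpha$ in $(K^*)^2$. Applying its inverse to $(u'/u,R(u')/R(u))$, we get $w\in E$ such that
\begin{equation}\label{param}
u'=w^\beta u,\qquad(1-Au')(1-u)=cw^\alpha(1-Au)(1-u').
\end{equation}
Hence $E=K(w,u)$ and
\begin{equation}\label{curve}
Aw^\beta P(w)u^2-S(w)u+P(w)=0,
\end{equation}
where $P=1-cw^\alpha$ and $S=1+Aw^\beta-cAw^\alpha-cw^{\alpha+\beta}$. We have $S\equiv(1-A)(1-w^\beta)\pmod P$. So $\gcd(P,S)=1$ if $\zeta\ne1$. If $\zeta=1$, the gcd is $1-w$, and we replace $P$ and $S$ by their quotients by $1-w$; this is allowed since $u'\ne u$. In both cases $w\notin K$.

Let $\mathcal C\subset\mathbb P^1\times\mathbb P^1$ be the curve \eqref{curve}. It has degree $2$ in $u$, and its degree in $w$ is
\[
\rho=\begin{cases}\alpha+\beta&\text{if}\ \zeta\ne1,\\ \alpha+\beta-1&\text{if}\ \zeta=1.\end{cases}
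\]

\begin{lem}\label{nodes}
$\mathcal C$ has at most two singular points, and they are ordinary nodes. It has none if $p\mid\alpha$.
\end{lem}

\begin{proof}
At a singular point $(w,u)$, $u$ is a double root of \eqref{curve}. The roots are $\{1,\infty\}$ if $w=0$, $\{0,1/A\}$ if $w=\infty$, and $\{0,\infty\}$ if $P(w)=0$. So these cases do not occur, and the product of the roots gives $Auu'=1$, where $u'=w^\beta u$. By \eqref{param}, $\{u,u'\}\ne\{1,1/A\}$. Hence $u,u'\in K':=K\setminus\{0,1,1/A\}$.

Near such a point, $(w,u)\mapsto(u,u')$ identifies $\mathcal C$ with the curve $g_0(u')-\zeta g_0(u)=0$, with the factor $u'-u$ removed if $\zeta=1$. Thus $g_0'(u)=g_0'(u')=0$. Since
\[
\frac{g_0'}{g_0}=\frac{\beta(1-A)U-\alpha(1-U)(1-AU)}{U(1-U)(1-AU)},
\]
$g_0'$ has at most two zeros in $K'$, counted with multiplicity, and none if $p\mid\alpha$.

If $u\ne u'$, both are simple zeros of $g_0'$. Then $p\ne2$ and the point is a node. There are at most two such pairs $(u,u')$.

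If $u=u'$, then $\zeta=1$. Write $g_0(u+x)-g_0(u)=c_2x^2+c_3x^3+\cdots$. The local equation of $\mathcal C$ is $c_2(x+x')+c_3(x^2+xx'+x'^2)+\cdots=0$, so $c_2=0$. Then $u$ is a double zero of $g_0'$ and its only zero in $K'$. Hence $3c_3\ne0$, and the point is a node and is the only singular point.
\end{proof}

\begin{prop}\label{Pcurve}\
\begin{itemize}
\item[(i)] $E$ has a place at which $u'$ is a unit and $u$ has order $\pm\beta$.
\item[(ii)] If $\alpha+\beta\ge4$, then $\mathcal C$ is irreducible, $[E:K(u)]=\rho$, and the genus of $E$ is at most $\rho-1$.
\item[(iii)] If $\alpha+\beta\ge4$ and $u$ is an $\ell$th power in $E$ for some prime $\ell$, then $\zeta=1$ and
\begin{equation}\label{exc}
\begin{aligned}
\text{either}\quad&(\alpha,\beta)=(1,3)\ \text{and}\ A=-8,\\
\text{or}\quad&(\alpha,\beta)=(1,4)\ \text{and}\ (A+3)^2=-16.
\end{aligned}
\end{equation}
\end{itemize}
\end{prop}

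\begin{proof}
(i) Since $g_0(u')=\zeta g_0(u)$, the functions $u,u'\in E$ have the same degree. If $u$ were a unit at all zeros and poles of $w$, we would have $\deg u'=\deg u+\beta\deg w$. So some place of $E$ is centered at $(w,u)=(0,\infty)$ or $(\infty,0)$. There $w^{\pm1}$ is a local parameter, and the other root $1/(Au')$ of \eqref{curve} is a unit. This proves (i).

(ii) We have $\rho\ge3$. If $\mathcal C$ were reducible, it would have two components of degree $1$ in $u$, with intersection number $\rho$. This contradicts Lemma~\ref{nodes}. So $\mathcal C$ is irreducible, of genus $\rho-1-\delta$, where $\delta\le2$ is the number of nodes.

(iii) Write $1/u=x^\ell$ with $x\in E$. Then $\ell\mid\beta$ by (i), $E=K(w,x)$, $[E:K(w)]=2$ and $[E:K(x)]=\rho/\ell$. By Riemann's inequality \cite[Corollary~3.11.4]{St}, the genus of $E$ is at most $(2-1)(\rho/\ell-1)$. Hence
\[
\rho-\rho/\ell\le\delta\le2.
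\]
It follows that $(\rho,\ell)=(3,3)$ or $(4,2)$, and that $\delta=2$. Since $\ell$ divides $\rho$ and $\beta$ but not $\alpha$, we have $\zeta=1$, and $(\alpha,\beta)$ is $(1,3)$, $(1,4)$ or $(3,2)$. In the last case $p\ne3$ by Lemma~\ref{nodes}. Then $P=1+w+w^2$ has simple roots, so $u$ has a simple zero, which is impossible.

Thus $\alpha=1$, $P=1$ and $S=1+(1-A)(w+\dots+w^{\beta-1})+w^\beta$. By \eqref{curve}, $x$ is integral over $K[w]$. If $\bar x$ is its conjugate over $K(w)$, then $S_1:=x+\bar x\in K[w]$, $x^\ell+\bar x^\ell=S$, and $x\bar x=\gamma w^{\beta/\ell}$ with $\gamma^\ell=A$.

If $\beta=\ell=3$, then $S=S_1^3-3\gamma wS_1$. So $S_1=s_0+s_1w$, where
\[
s_0^3=1,\qquad 3s_0(s_0s_1-\gamma)=3s_1(s_0s_1-\gamma)=1-A\ne0.
\]
Hence $s_0=s_1$ and $3s_0\gamma=A+2$. Therefore $0=(A+2)^3-27A=(A-1)^2(A+8)$.

If $\beta=4$ and $\ell=2$, then $S=S_1^2-2\gamma w^2$. So $S_1=s_0+s_1w+s_2w^2$, where
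\[
s_0^2=1,\qquad 2s_0s_1=2s_1s_2=s_1^2+2s_0s_2-2\gamma=1-\gamma^2\ne0.
\]
Hence $s_0=s_2$ and $(1-\gamma^2)^2=4s_1^2=-4(1-\gamma)^2$. Thus $A+5=-2\gamma$, and squaring gives $(A+3)^2=-16$.
\end{proof}

We use the Hasse--Weil bound in the following form.

\begin{lem}\label{HW}
Let $\mathcal X\subset\mathbb P^1\times\mathbb P^1$ be an irreducible curve over $\overline\f_q$ of geometric genus $\mathfrak g$ that is stable under $(x,y)\mapsto(x^{-q},y^{-q})$. Then at least $q+1-2\mathfrak g\sqrt q$ places of $\mathcal X$ are centered in $\mu_{q+1}\times\mu_{q+1}$.
\end{lem}

\begin{proof}
Take $b\in\f_{q^2}\setminus\f_q$ and $\phi(X)=(X-b^q)/(X-b)$. Then $\phi(x^q)=\phi(x)^{-q}$, and $\phi$ maps $\mathbb P^1(\f_q)$ onto $\mu_{q+1}$. So $(\phi\times\phi)^{-1}(\mathcal X)$ is defined over $\f_q$, and the Hasse--Weil bound applies to its smooth model.
\end{proof}

In both applications, the stability follows from the identity $M(x^{-q})=M(x)^{-q}$.

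\section{Power Sums}

\subsection{The basic identity}\

For an integer $k\ge0$, define
\begin{equation}\label{F}
F(k,s)=\sum_{j=0}^k\binom kj\binom sj(1-A^{-1})^j=A^{-k}\Res_{u=1}u^sR(u)^k\frac{du}{u-1}.
\end{equation}
Here $u^s=\sum_j\binom sj(u-1)^j$. The exponent $s$ may be any $p$-adic integer in characteristic $p$, and any field element in characteristic $0$. The next lemma, with its proof, extends \cite[Lemma~3.1]{TF} from $d=2$ to all $d$.

\begin{lem}\label{sum}
Let $1\le j<L$, and let $r$ be the least nonnegative residue of $jm$ modulo $L$. Then $\sum_{y\in\mu_L}(y^mM(y)^d)^j=0$ if and only if
\begin{equation}\label{ps}
\sum_{i=0}^{d-1}z^iF(dj-1,\,r-1+iL)=\begin{cases}0&\text{if}\ r>0,\\ A^{1-dj}&\text{if}\ r=0.\end{cases}
\end{equation}
In particular, \eqref{ps} holds if $(q,m,a)$ is admissible.
\end{lem}

\begin{proof}
Put $k=dj\le q$ and $y=-au$. The sum over $\mu_L$ is a nonzero multiple of the sum of the residues of $\omega=u^{r-1}R(u)^kdu/(1-zu^L)$ at the roots of $1-zu^L$. The form $\omega$ is regular at $\infty$. Its residue at $0$ is $1$ if $r=0$ and $0$ otherwise. Since
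\[
(1-zu^L)\sum_{i=0}^{d-1}z^iu^{iL}=1-Au^{q+1}\equiv1-Au\pmod{(u-1)^q},
\]
its residue at $1$ is $-A^{k-1}\sum_iz^iF(k-1,r-1+iL)$. Now apply the residue theorem.
\end{proof}

Let $Q$ be a power of the characteristic $p>0$, and let $k=\sum k_tQ^t$ and $s=\sum s_tQ^t$ be expansions in base $Q$. Lucas' theorem gives
\begin{equation}\label{lucas}
F(k,s)=\prod_{t\ge0}F(k_t,s_t)^{Q^t}.
\end{equation}
For $0\le j<Q$ we have $\binom{Q-1}j\equiv(-1)^j$ and $\binom{Q-2}j\equiv(-1)^j(j+1)\pmod p$. Hence for $0\le s<Q$,
\begin{equation}\label{digits}
F(0,s)=1,\quad F(Q-1,s)=A^{-s},\quad F(Q-2,s)=A^{-s}\bigl(1-(A-1)s\bigr).
\end{equation}
Power sums that are simplified by Lucas' theorem were used for $d\le2$ in \cite{Hou16,Fan,TF}.

\subsection{A rationality theorem}\

For the rest of this section, $p$ is a prime, $d\ge2$ is prime to $p$, and $z$ is any element of $\overline\f_p^{\,*}$ with $A=z^d\ne1$. Fix a power $Q$ of $p$ such that $z\in\f_Q$ and $Q\equiv1\pmod d$.

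The integer $r$ in \eqref{ps} depends on both the low and the high digits of $m$. To record both, we use the solenoid
\[
\Sigma=(\Q_p\times\mathbb R)/\{(c,-c):c\in\Z[1/p]\}.
\]
This is a compact metrizable group, and multiplication by $Q$ is an automorphism of it. Each $x\in\Sigma$ has a unique representative $([x],\{x\})\in\Z_p\times[0,1)$. The map $x\mapsto\{x\}$ is a homomorphism to $\mathbb R/\Z$, and $\{cx\}\equiv c\{x\}\pmod\Q$ for $c\in\Z[1/p]$. Put
\[
\Sigma_d=\{(-i/d,\,i/d):0\le i<d\},\qquad h(x)=\lfloor d\{x\}\rfloor.
\]
Then $\Sigma_d$ is a subgroup of order $d$ on which $Q$ acts trivially. On each coset of $\Sigma_d$, $h$ takes each of the values $0,\dots,d-1$ once, and $d[x]+h(x)=[dx]$ is constant.

\begin{prop}\label{rational}
Let $\nu=(\lambda,\theta)\in\Sigma$, where $\lambda\in\Z_p$ and $\theta\in\mathbb R$. Put $U_k(x)=z^{-h(x)}F(k-1,[x])$, and assume that
\begin{equation}\label{hyp}
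\sum_{x\in k\nu+\Sigma_d}U_k(x)=0\qquad\text{for all}\ k\in d\Z^+.
\end{equation}
Then $\theta$ and $\lambda$ are rational.
\end{prop}

The proof takes up the rest of the section. The $t$th digit of $[x]$ in base $Q$ is $\delta_t(x)=Q\{Q^{-t-1}x\}-\{Q^{-t}x\}$. So $d\delta_t(x)-Qh(Q^{-t-1}x)+h(Q^{-t}x)$ depends only on $dx$. Therefore
\begin{equation}\label{tele}
A^{-\delta_t(x)}=c\,z^{h(Q^{-t}x)-h(Q^{-t-1}x)},
\end{equation}
where $c\ne0$ is constant on each coset of $\Sigma_d$.

Let $\mathcal K\subset d\Z^+$ be the set of integers $k=\sum k_tQ^t$ with $k_0=Q-1$ and all $k_t\in\{0,Q-1\}$. By \eqref{lucas} and \eqref{digits},
\begin{equation}\label{U}
U_k(x)=z^{-h(x)}\bigl(1-(A-1)\delta_0(x)\bigr)\prod_{t:\,k_t\ne0}A^{-\delta_t(x)}\qquad(k\in\mathcal K).
\end{equation}

\subsection{Proof that $\theta$ is rational}\

Assume that $\theta$ is irrational. We will find two vanishing sums that differ in exactly one term. We use the following fact twice.
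\begin{itemize}
\item[($*$)] If $\vartheta\in\mathbb R$ is irrational, then $Q^t\vartheta$ is at distance more than $1/(4Q)$ from $\Z$ for infinitely many $t\ge0$.
\end{itemize}
Indeed, a nonzero distance of at most $1/(4Q)$ is multiplied by $Q$ at the next step.

Let $T(\xi,\eta)=(Q\xi,Q^{-1}\eta)$ on $\Sigma^2$, and let $o_t=T^t(\nu,\nu)$. Let $Z^+$ and $Z^-$ be the sets of limit points of $o_t$ as $t\to+\infty$ and as $t\to-\infty$. Both sets are stable under $T^{\pm1}$, and they are interchanged by swapping the coordinates.

\begin{lem}\label{twoblock}
Let $0\ne l\in\Z$ and $(\xi,\eta)\in Z^{\operatorname{sgn}l}$. For all but at most three $k\in\mathcal K$,
\begin{equation}\label{two}
\sum_{\iota\in\Sigma_d}U_k(x_0+\iota)\,z^{h(y_0+\iota)-h(Q^{-l}y_0+\iota)}=0,
\end{equation}
where $x_0=k\nu+(Q^l-1)\xi$ and $y_0=k\eta+(Q^l-1)\nu$.
\end{lem}

\begin{proof}
Let $t$ have the sign of $l$, with $|t|$ large, and put $k'=k+Q^{t+l}-Q^t$. We first show that
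\begin{equation}\label{pre}
\sum_{x\in k'\nu+\Sigma_d}U_k(x)\,z^{h(Q^{-t}x)-h(Q^{-t-l}x)}=0.
\end{equation}
If $l>0$, the digits of $k'-1$ are those of $k-1$, together with $Q-1$ in positions $t,\dots,t+l-1$. By \eqref{lucas}, \eqref{digits} and \eqref{tele}, the summand is a constant multiple of $U_{k'}(x)$, and \eqref{hyp} applies. If $l<0$, put $k''=Q^{-t-l}k'\in d\Z^+$. Then
\[
k''-1=Q^{-t-l}(k-1)+(Q^{-t-l}-Q^{-l}).
\]
The same formulas show that the summand is a constant multiple of $U_{k''}(Q^{-t-l}x)$, and \eqref{hyp} applies again.

The left side of \eqref{pre} is that of \eqref{two} with $o_t$ in place of $(\xi,\eta)$. The functions $h$ and $U_k$ are locally constant at every $x$ with $\{dx\}\ne0$. So \eqref{two} follows in the limit unless one of $\{dx_0\}$, $\{dy_0\}$, $\{dQ^{-l}y_0\}$ is $0$. The first vanishes for at most one $k$, since $\theta$ is irrational. If the second or the third vanished for two values of $k$, then $\{\eta\}$ would be rational, and hence so would $\theta$.
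\end{proof}

\begin{lem}\label{pair}
There is $\epsilon>0$ such that for every $H\in\Z^+$ one can find $l\ne0$ and $(\xi,\eta),(\xi',\eta')\in Z^{\operatorname{sgn}l}$ with
\begin{gather}
\{\eta'-\eta\}=\{Q^{-l}(\eta'-\eta)\}=0,\label{p1}\\
(Q^l-1)(\xi'-\xi)=(s,\gamma),\qquad s\in Q^H\Z_p,\quad\epsilon\le\gamma<1/d.\label{p2}
\end{gather}
\end{lem}

\begin{proof}
We begin with the usual construction of an asymptotic pair for an expansive map. Let $\mathcal N$ be the image in $\Sigma^2$ of $(Q\Z_p\times[-\frac1{4Q},\frac1{4Q}])^2$. It is a closed neighborhood of $0$. Given $J$, by compactness there are $t>t'\ge J$ such that $T^{-i}(o_t-o_{t'})\in\mathcal N$ for $0\le i\le J$. By ($*$), the forward orbit of $o_t-o_{t'}$ leaves $\mathcal N$. After increasing $t$ and $t'$ by the same amount, we may thus assume in addition that $T(o_t-o_{t'})\notin\mathcal N$.

Letting $J\to\infty$ along a subsequence, we get two points of $Z^+$ whose difference $\Delta$ is nonzero and satisfies $T^{-i}\Delta\in\mathcal N$ for all $i\ge0$. Since $\Z_p\times(-\frac12,\frac12)$ maps injectively to $\Sigma$, the two components of $\Delta$ that are expanded by $T^{-1}$ must vanish. That is,
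\[
\Delta=\bigl((0,\gamma_0),(s_0,0)\bigr),\qquad s_0\in Q\Z_p,\quad\gamma_0\in\mathbb R.
\]

{\bf Case 1.} Assume $\gamma_0\ne0$. After applying a power of $T^{-1}$ to the two points and ordering them suitably, we have $0<(Q-1)\gamma_0<1/d$. Take $l=1$ and $\epsilon=(Q-1)\gamma_0$ for all $H$.

{\bf Case 2.} Assume $\gamma_0=0$, so that $s_0\ne0$. Swapping the coordinates gives two points of $Z^-$ with $\eta'=\eta$ and $\xi'-\xi=(s_0,0)$. For large $i$ the numbers $\{Q^{-i}(s_0,0)\}$ are distinct, because their orders in $\mathbb R/\Z$ increase. So there are $i>i'$ such that
\[
(Q^{-i}-Q^{-i'})(s_0,0)=(s_1,\gamma_1),\qquad s_1\in\Z_p,\quad0<|\gamma_1|<Q^{-H}/d.
\]
Choose an integer $c\ge H$ with $1/(dQ)\le Q^c|\gamma_1|<1/d$. Apply $T^{c-i'}$ to the two points and order them suitably. Then \eqref{p1} and \eqref{p2} hold with $l=i'-i<0$ and $\epsilon=1/(dQ)$.
\end{proof}

Put $\vartheta=\{Q^{-1}\nu\}$, which is irrational. For an integer $j\ne0$, the average of $\exp(2\pi\sqrt{-1}\,jk\vartheta)$ over the $k\in\mathcal K$ with $k<Q^{J+1}$ has absolute value
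\[
\prod_{t=1}^J\bigl|\cos\bigl(\pi j(Q-1)Q^t\vartheta\bigr)\bigr|.
\]
By ($*$), this tends to $0$. Hence $\mathcal K\vartheta$ is dense in $\mathbb R/\Z$ by Weyl's criterion.

Let $\epsilon$ be as in Lemma~\ref{pair}. Choose a finite set $\mathcal K_0\subset\mathcal K$ such that every open arc of length $\epsilon/Q$ contains $k\vartheta$ for at least seven $k\in\mathcal K_0$. Next choose $H$ with $Q^H>\max\mathcal K_0$, and take $l$, $(\xi,\eta)$ and $(\xi',\eta')$ from Lemma~\ref{pair}. Let $x_0,y_0$ and $x_0',y_0'$ be the corresponding points in Lemma~\ref{twoblock}. Modulo $1$, $\{Q^{-1}x_0\}-k\vartheta$ does not depend on $k$. So we can choose $k\in\mathcal K_0$ such that \eqref{two} holds for both pairs and $(1-\epsilon)/Q<\{Q^{-1}x_0\}<1/Q$. The last condition says that
\[
\delta_0(x_0)=0,\qquad1-\epsilon<\{x_0\}<1.
\]

By \eqref{p1}, the powers of $z$ displayed in \eqref{two} are the same for $y_0$ and $y_0'$. By \eqref{p2}, $x_0'=x_0+(s,\gamma)$. For $\iota=(-i/d,i/d)$ with $1\le i<d$, we have $i/d-\gamma<\{x_0+\iota\}<i/d$. Adding $(s,\gamma)$ therefore increases $h$ by $1$ and keeps $\delta_0,\dots,\delta_{H-1}$. Thus
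\[
zU_k(x_0'+\iota)=U_k(x_0+\iota)\qquad(\iota\ne0).
\]
For $\iota=0$, $h$ changes from $d-1$ to $0$, $\delta_0$ changes from $0$ to $1$, and $\delta_1,\dots,\delta_{H-1}$ are unchanged. So \eqref{U} gives
\[
zU_k(x_0')=(2-A)U_k(x_0),\qquad U_k(x_0)\ne0.
\]
Comparing the two instances of \eqref{two}, we get $A=1$, a contradiction.

\subsection{Proof that $\lambda$ is rational}\

Since $\theta$ is rational, there is a least $D\in d\Z^+$ with $\{D\nu\}=0$. Put $\kappa=[D\nu]$. By minimality, $p$ does not divide both $D$ and $\kappa$. Let
\[
\mathcal L=\f_Q((u-1)),\qquad g=u^\kappa R(u)^D\in\mathcal L,\qquad\mathcal L_0=\f_Q((1/g)).
\]
Then $\mathcal L=\mathcal L_0(u)$ has degree $D$ over $\mathcal L_0$, and it is separable because $dg\ne0$. The set
\[
\mathcal V=\{\phi\in\mathcal L:\Res_{u=1}g^j\phi\,du=0\ \text{for all}\ j\in\Z\}
\]
is an $\mathcal L_0$-subspace of $\mathcal L$. It is proper, since $1/(u-1)\notin\mathcal V$.

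For $k\in\mathcal K$ and $Q^t>k$, put
\[
\phi_{k,t}=\frac1{u-1}\sum_{x\in k\nu+\Sigma_d}U_k(x)\,u^{[Q^{-t}x]}.
\]
By \eqref{lucas}, equation \eqref{hyp} for $k+Q^tDj$, $j\ge0$, reads
\[
\sum_{x\in k\nu+\Sigma_d}U_k(x)F(Dj,\,j\kappa+[Q^{-t}x])=0.
\]
By \eqref{F}, this says that $\Res_{u=1}g^j\phi_{k,t}\,du=0$. For $j<0$ there is no pole. Hence $\phi_{k,t}\in\mathcal V$.

Moreover, $\phi_{k,t}\ne0$. Indeed, its $d$ exponents form an arithmetic progression with difference $1/d$, and the powers of $u^{1/d}$ are linearly independent over $\f_Q$. Also $\delta_0(x)$ is not constant modulo $p$ on a coset, so by \eqref{U} not all $U_k(x)$ vanish.

Assume that $\lambda$ is irrational. Then the expansion of $[(Q-1)\nu]$ is not eventually periodic, so its tails $b_i=[Q^{-i}(Q-1)\nu]$, $i\ge1$, are distinct. For a $D$-element set $I\subset\Z^+$, take $t=\max I$ and $k=(Q-1)\sum_{i\in I}Q^{t-i}\in\mathcal K$. Each exponent in $\phi_{k,t}$ differs from $\sum_{i\in I}b_i$ by an element of $\frac1d\Z\cap[-1,D]$. So
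\[
\phi_{k,t}=\psi_I\prod_{i\in I}u^{b_i},
\]
where $\psi_I$ lies in a fixed finite subset of $\mathcal L^*$. By Ramsey's theorem, there is a $2D$-element set $\{i_1,i_1',\dots,i_D,i_D'\}$ on whose $D$-element subsets $\psi_I$ is constant. Put $c_j=b_{i_j'}-b_{i_j}\ne0$. We have found $\phi\ne0$ such that
\[
\phi\prod_{j\in J}u^{c_j}\in\mathcal V\qquad\text{for all}\ J\subset\{1,\dots,D\}.
\]

Let $W_0=\mathcal L_0\phi$ and $W_j=W_{j-1}+u^{c_j}W_{j-1}$ for $1\le j\le D$. These spaces lie in $\mathcal V$, so $W_j=W_{j-1}$ for some $j$. Then $W_j$ is a nonzero vector space over $\mathcal L_0(u^{c_j})$. This field is closed in $\mathcal L$, so it contains $u^{cc_j}$ for all $c\in\Z_p$. In particular, it contains $u^{p^i}$ for some $i$. By separability it equals $\mathcal L$. Hence $\mathcal V=\mathcal L$, a contradiction. This proves Proposition~\ref{rational}.

\section{Proof of Theorem~\ref{T1}}

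Throughout this section, $d\ge3$ is fixed.

\subsection{Exponents of bounded order}

\begin{lem}\label{torsion}
For each $B\in\Z^+$, only finitely many $q$ occur in admissible triples $(q,m,a)$ with $L\mid Bm$.
\end{lem}

\begin{proof}
Let $c=\gcd(dB,q+1)$, so that $x^{cm}=1$ on $\mu_{q+1}$. Let $\eta$ generate $\mu_d$. By Lemma~\ref{basic} (ii), $\zeta=\eta^m$ has order $d$. So the M\"obius transformation $\sigma=M^{-1}\circ(\zeta M)$ has order $d\ge3$. It fixes $-a$ and $-a^{-q}$. It cannot preserve $\{0,\infty\}$, since $\sigma^2$ would then fix four points. Hence $\sigma(X^{cd})$ has a simple zero or pole, and the curve $Y^{cd}=\sigma(X^{cd})$ is irreducible over $\overline\f_q$. Its genus is bounded in terms of $d$ and $B$.

For large $q$, Lemma~\ref{HW} gives $x,y\in\mu_{q+1}$ with $M(y^{cd})=\zeta M(x^{cd})$, that is, $G(y^c)=G(\eta x^c)$. Admissibility forces $y^c=\eta x^c$. Then $y^{cd}=x^{cd}$ and $\zeta=1$, a contradiction.
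\end{proof}

\subsection{A norm equation}

\begin{prop}\label{norm}
Let $K$ be an algebraically closed field in which $d\ne0$. Let $z\in K^*$ with $A=z^d\ne1$, and let $\kappa\in\Z$ and $D\in\Z^+$. In $\mathcal L=K((u-1))$, put $v=u^{1/d}$ and $g(u)=u^\kappa R(u)^D$. If the norm of $1-zv$ from $\mathcal L$ to $\mathcal L_0=K((1/g))$ lies in $K$, then either $d=3$ and $(1-z)^2=-3$, or $d=4$ and $(A+3)^2=-16$.
\end{prop}

\begin{proof}
Let $(u_j,v_j)$ be the images of $(u,v)$ under the distinct $\mathcal L_0$-embeddings of $\mathcal L$ into its algebraic closure, with $(u_1,v_1)=(u,v)$. The $u_j$ are distinct, $g(u_j)=g(u)$ and $v_j^d=u_j$. The norm is a power of $\prod_j(1-zv_j)$, so
\begin{equation}\label{rel}
\prod_j(1-zv_j)\in K^*.
\end{equation}
This is a relation among algebraic functions of $u$. At a pole of $v$, some factor must vanish. There $u=\infty$ and $u_j=1/A$, so $g(\infty)=g(1/A)=0$. Hence $\kappa<0$.

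We can therefore write $g=g_0^e$ with $g_0=U^{-\alpha}R^\beta$ as in Section~2. Then $g_0(u_j)=\zeta_jg_0(u)$ with $\zeta_j^e=1$. Since $[\mathcal L:K((1/g_0))]=\beta$, at most $\beta$ of the $\zeta_j$ equal $1$. As $g_0$ is separable, all $v_j$ lie in a finite Galois extension $\Omega$ of $K(u)$. Let $\Gamma$ be its Galois group.

{\bf Case 1.} Assume $d\nmid\beta$. For $j\ne1$, Proposition~\ref{Pcurve} (i) gives a place of $K(u,u_j)$ at which $u_j$ is a unit and $u$ has order $\pm\beta$. This place is unramified in $K(u,v_j)$, so $v\notin K(u,v_j)$.

Let $\chi:\Gamma\to\mathbb C^*$ be a character with kernel $\operatorname{Gal}(\Omega/K(v))$. Take divisors in \eqref{rel}, with complex coefficients, and apply $\sum_{\sigma\in\Gamma}\chi(\sigma)\sigma$. The terms with $j\ne1$ are annihilated, because $\chi$ is nontrivial on the stabilizer of $v_j$. The term with $j=1$ is not, because the functions $1-z\eta v$, $\eta\in\mu_d$, have disjoint sets of zeros. This is a contradiction.

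{\bf Case 2.} Assume $d\mid\beta$. Then $\alpha+\beta\ge4$. Let $\ord$ be a valuation of $\Omega/K$ with $\ord u=-1$, and put
\[
\av(\phi)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\ord(\sigma\phi),\qquad\phi\in\Omega^*.
\]
Then $\av(1-zv)=-1/d$, so \eqref{rel} gives
\begin{equation}\label{avsum}
\sum_{j\ne1}\av(1-zv_j)=\frac1d.
\end{equation}

Let $j\ne1$, and suppose that $\zeta_j\ne1$ or that \eqref{exc} fails. By Proposition~\ref{Pcurve} (iii), applied to the pair $(u_j,u)$, $u_j$ is not an $\ell$th power in $K(u,u_j)$ for any prime $\ell$. So the elements $\eta v_j$, $\eta\in\mu_d$, are conjugate over $K(u)$, and
\[
\av(1-zv_j)=\tfrac1d\av(1-Au_j).
\]
By Proposition~\ref{Pcurve} (ii), the conjugates of $u_j$ over $K(u)$ are all the roots, other than $u$, of
\[
U^\alpha(U-1)^\beta-\frac{(AU-1)^\beta}{\zeta_jg_0(u)}.
\]
This polynomial is monic and its value at $1/A$ lies in $K^*$. Hence the product of $1-AU$ over all its $\alpha+\beta$ roots lies in $K^*$. Since $\av(1-Au)=-1$, we get
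\[
\av(1-zv_j)=\begin{cases}0&\text{if}\ \zeta_j\ne1,\\ \dfrac1{d(\alpha+\beta-1)}&\text{if}\ \zeta_j=1.\end{cases}
\]

If \eqref{exc} fails, the left side of \eqref{avsum} is at most $(\beta-1)/(d(\alpha+\beta-1))<1/d$. So \eqref{exc} holds, and $d=\beta$. For $d=4$ we are done. For $d=3$ we have $(z+2)((1-z)^2+3)=z^3+8=0$, and it remains to exclude $z=-2$.

Here $g_0(u)=\Phi(v)^3$, where $\Phi(v)=(1+8v^3)/(v(1-v^3))$. Direct substitution shows that $\Phi\circ\tau=\Phi$ for $\tau(v)=(1-v)/(1+2v)$. If $\omega$ is a primitive cube root of unity, then $v\mapsto\omega\tau(\omega v)$ fixes the point $v=1$ and the function $\Phi^3$. So the two elements $\omega\tau(\omega v)$ are the $v_j$ with $j\ne1$ and $\zeta_j=1$. For these, $1+2v_j$ takes the value $1-\omega\ne0$ at $v=\infty$. Thus if $z=-2$, every term on the left side of \eqref{avsum} is $0$, a contradiction.
\end{proof}

\subsection{Passing to the limit}\

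Assume that Theorem~\ref{T1} fails for $d$. For each $q$ in an infinite set, choose a PB with $a^{q+1}\ne1$. It gives an admissible triple $(q,m,a)$ with $m=n-d$. Fix a nonprincipal ultrafilter on this set of $q$. Limits and the phrase ``almost all $q$'' refer to this ultrafilter.

Let $K$ be the algebraic closure of the ultraproduct of the fields $\f_{q^2}$. We also write $z$ and $A$ for the classes in $K$ of the sequences $z$ and $A$. Then $z\ne0$, $A=z^d\ne1$ and $d\ne0$ in $K$. For a sequence of integers $s=s(q)$, define $s^*$ as follows. If $\operatorname{char}K=p>0$, then almost all $q$ are powers of $p$, and $s^*$ is the limit of $s$ in $\Z_p$. If $\operatorname{char}K=0$, then $s^*$ is the class of $s$ in $K$. In both cases $s\mapsto s^*$ is a ring homomorphism, the class of $\binom sj$ in $K$ is $\binom{s^*}j$, and $q^*=0$. In particular, $L^*=1/d$.

Let $\bar m$ be the least nonnegative residue of $m$ modulo $L$. Put $\lambda=\bar m^*$, and let $\theta$ be the real limit of $\bar m/L$. By Lemma~\ref{torsion}, $\bar m/L\ne\theta$ for almost all $q$. By Lemma~\ref{basic} (iii), we may assume that $\bar m/L<\theta$ for almost all $q$; now $m=\pm(n-d)$.

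\subsubsection{The limiting exponent is rational}\

Fix $j\ge1$. For almost all $q$, the residue in Lemma~\ref{sum} is $r=j\bar m-(\lceil j\theta\rceil-1)L>0$. Putting $i=d-1-h$ in \eqref{ps} and passing to $K$, we obtain
\begin{equation}\label{limit}
\sum_{h=0}^{d-1}z^{-h}F\Bigl(dj-1,\ j\lambda-\frac{\lceil j\theta\rceil+h}d\Bigr)=0\qquad(j\ge1).
\end{equation}

We transfer these equations to a finite field. If $\operatorname{char}K=p>0$ and $z$ is transcendental over $\f_p$, specialize $z$ to an element of $\overline\f_p^{\,*}\setminus\mu_d$. If $\operatorname{char}K=0$, we use Cassels' theorem \cite{Cassels}: given finitely many nonzero elements of a finitely generated field of characteristic $0$, there are a prime $p$ and an embedding of the field into $\Q_p$ that sends these elements to units. Apply this to $\Q(\lambda,z)$ and the nonzero elements among $d,z,A-1,\lambda$, and reduce \eqref{limit} modulo $p$.

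In all cases we get \eqref{limit} with $p\nmid d$, $\lambda\in\Z_p$, and an element of $\overline\f_p^{\,*}\setminus\mu_d$ in place of $z$. Let $\nu=(\lambda/d,-\theta/d^2)$. The elements of $dj\nu+\Sigma_d$ are
\[
\Bigl(j\lambda-\frac{\lceil j\theta\rceil+h}d,\ \frac{\lceil j\theta\rceil-j\theta+h}d\Bigr),\qquad0\le h<d.
\]
So \eqref{limit} is exactly \eqref{hyp}. By Proposition~\ref{rational}, $\lambda$ and $\theta$ are rational.

\subsubsection{The limiting norm is constant}\

We return to the original $z$. Choose $B\in\Z^+$ such that $B\theta$ and $\kappa=B\lambda-B\theta/d$ are integers. Put $D=dB$ and $r=B\theta L-B\bar m$. For almost all $q$, $r$ is a positive integer, and
\[
-r\equiv Bm\pmod L,\qquad r/L\to0,\qquad r^*=-\kappa.
\]
In $\f_{q^2}((u-1))$ put $t=u^rR(u)^{-D}$, and let $N$ be the norm to $\f_{q^2}((t))$. The polynomial
\[
\mathcal P(U)=U^r(U-1)^D-t(AU-1)^D
\]
has $r$ roots of $t$-adic order $1/r$. Its other $D$ roots are the conjugates of $u$, with multiplicity. Hence
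\[
\prod_{\mathcal P(U)=0}(1-zU^L)=N(1-zu^L)\bigl(1+O(t^{L/r})\bigr).
\]
By the symmetry of the resultant, the left side is a nonzero constant times
\[
\prod_{zx^L=1}\bigl(1-t\,x^{-r}R(x)^D\bigr).
\]
Put $y=-ax\in\mu_L$. Then $x^{-r}R(x)^D=c\,(y^mM(y)^d)^B$ for a constant $c$. By Lemma~\ref{basic} (ii), the last product equals
\[
\prod_{y\in\mu_L}(1-cty^B)=\bigl(1-(ct)^{L/B'}\bigr)^{B'},\qquad B'=\gcd(B,L).
\]
Since $L/r$ and $L/B'$ tend to infinity, for each $j\ge1$ the coefficient of $t^j$ in $N(1-zu^L)$ is $0$ for almost all $q$.

This norm is a determinant with respect to the basis $(u-1)^i$, $0\le i<D$. Its entries are computed by repeated use of the relation $(u-1)^D=t\,u^{-r}(Au-1)^D$. Each coefficient of the norm is therefore a fixed polynomial over $\Z$, independent of $q$, in finitely many Taylor coefficients at $u=1$ of $u^{-r}(Au-1)^D$ and of $1-zu^L$. In $K$, these two series become $u^\kappa(Au-1)^D$ and $1-zu^{1/d}$. Thus the hypothesis of Proposition~\ref{norm} is satisfied.

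\subsubsection{The two exceptional cases}\

By Proposition~\ref{norm}, one of the following holds for almost all $q$.

{\bf Case 1.} $d=4$ and $(A+3)^2=-16$. Since $A\in\f_q$, $-1$ is a square in $\f_q$. This contradicts $4\mid q+1$.

{\bf Case 2.} $d=3$ and $(1-z)^2=-3$. Since $z\ne0$, $q$ is odd. Hence $n$ is odd and $m$ is even. As $q\equiv2\pmod3$, $-3$ is a nonsquare in $\f_q$, so $(1-z)^{q-1}=-1$. We now multiply all the values of $G$, as in \cite[Lemma~2.2]{TF}. Over $x\in\mu_{q+1}$ we have $\prod x=-1$ and $\prod(x^3+a)=\pm(1-z)^3$. Therefore
\[
-1=\prod_{x\in\mu_{q+1}}G(x)=(-1)^{m+3}(1-z)^{3(q-1)}=1,
\]
a contradiction.

This completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}

Assume that $f$ is a PB and that $(n,d)\ne(1,2),(3,2)$. Let $\alpha=|n-d|$. By Lemma~\ref{basic}, $\gcd(\alpha,d)=1$, and we may assume that $(q,-\alpha,a)$ is admissible. Note that $\alpha\ge1$ and $\alpha+d\ge4$.

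Apply Section~2 with $K=\overline\f_q$, $\beta=d$ and $\zeta=1$. Neither case of \eqref{exc} can occur. In the first, $n\in\{2,4\}$, so $\gcd(n,q-1)=1$ makes $q$ even, and then $A=-8=0$. In the second, $-1$ would be a square in $\f_q$ although $4\mid q+1$.

By Proposition~\ref{Pcurve} and Kummer theory, adjoining $x$ with $x^d=-au$ gives an extension of $E$ of degree $d$. So the substitution $u=-x^d/a$ turns \eqref{curve} into an irreducible curve $\mathcal X$ in the variables $(w,x)$. By \eqref{param}, $\mathcal X$ is the curve $G(wx)=G(x)$ with the line $w=1$ removed. It is thus stable under $(w,x)\mapsto(w^{-q},x^{-q})$.

At the zeros and poles of $w$ in $E$, the order of $u$ is $0$ or $\pm d$. So $E(x)/E$ is ramified only over the roots of $P$, that is, at no more than $2(\alpha-1)$ places of $E$. The ramification is tame, and $E$ has genus at most $\alpha+d-2$. By the Hurwitz formula, the genus of $\mathcal X$ satisfies
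\[
\mathfrak g\le1+d(\alpha+d-3)+(\alpha-1)(d-1)<d(d+2\alpha).
\]
Hence $\sqrt q\ge2d(d+2\alpha)\ge2\mathfrak g+1$. By Lemma~\ref{HW}, more than $\sqrt q>2d$ places of $\mathcal X$ are centered in $\mu_{q+1}\times\mu_{q+1}$. At most $2d$ of them have $w=1$. So there are $w,x\in\mu_{q+1}$ with $w\ne1$ and $G(wx)=G(x)$, a contradiction.

\section{Proof of Theorem~\ref{T3}}

Since $a^{q+1}\ne1$, we have $q\ge8$, and so $L\equiv3\pmod4$. Assume that $f$ is a PB. Then $(q,m,a)$ is admissible for $m=n-3$, and $3\nmid m$.

\subsection{The coefficient}\

Take $j=1$ in Lemma~\ref{sum}. By \eqref{lucas} and \eqref{digits}, $F(2,s)=1$ for $s\equiv0,1\pmod4$, and $F(2,s)=z^{-6}$ otherwise. If $r=0$, \eqref{ps} reads $z^7=1$. If $r>0$, it reads
\begin{equation}\label{four}
\begin{cases}
(z^2+z+1)(z^3+z^2+1)=0&\text{if}\ r\equiv1\pmod4,\\
(z^2+z+1)(z^3+z+1)=0&\text{if}\ r\equiv2\pmod4,\\
z^8+z^7+1=0&\text{if}\ r\equiv3\pmod4,\\
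z^8+z+1=0&\text{if}\ r\equiv0\pmod4.
\end{cases}
\end{equation}
Note that $z\notin\f_4$, since $z^3=A\ne1$. In the last two cases, one of $y=z^{\pm1}$ satisfies $y^8=y+1$, so $y\in\f_{64}$. Then $y^3\in\f_{64}\cap\f_q\subset\f_8$. Thus $y^7\in\f_4$ and $y^{-1}=y^7+1\in\f_4$, which is impossible. Therefore $z$ and $A$ lie in $\f_8\setminus\f_2$. Since $A\in\f_q$, we get $3\mid e$, and hence $3\mid L$.

\subsection{The case $q>8$}\

Here $q\ge2^9$, $L\ge171$ and $L\equiv43\pmod{64}$. Take $j=19$ in Lemma~\ref{sum}. Then $r>0$, since $3\nmid19m$. So
\[
\sum_{i=0}^2z^iF(56,\,r-1+iL)=0.
\]
By \eqref{lucas} and \eqref{digits} with $Q=8$,
\[
F(56,s)=A^{(s\bmod8)-(s\bmod64)}.
\]
When $s$ increases by $L$, $s\bmod8$ changes by $3$ or $-5$, and $s\bmod64$ changes by $43$ or $-21$. So the exponent changes by $1$, $2$ or $3$ modulo $7$. Since $z=A^{-2}$, the ratio of two consecutive terms of the sum is $A^{-1}$, $1$ or $A$. Dividing by the middle term, we get
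\[
1+A^i+A^{i'}=0\qquad\text{for some}\ i,i'\in\{0,\pm1\}.
\]
In characteristic $2$ the three terms must be distinct. Thus $1+A+A^{-1}=0$, which is impossible in $\f_8$.

\subsection{The case $q=8$}\

Now $L=3$, and $\gcd(n,21)=1$ is necessary by Lemma~\ref{basic}. Assume this condition. Three elements of $\mu_3$ have sum $0$ exactly when they are distinct. So by Lemmas~\ref{basic} and \ref{sum}, $f$ is a PB if and only if \eqref{four} holds, where $r\in\{1,2\}$ and $r\equiv n\pmod3$. This completes the proof of Theorem~\ref{T3}.

\section{Final Remarks}

The constant $q_0(d)$ cannot be linear in $d$. To see this, we use the degree one bijections of \cite{Zieve13}. Let $Q\not\equiv2\pmod3$ be a prime power, $q=Q^3$ and $d=Q^2-Q+1$. Then $L=Q+1$ is prime to $d$. Take $a\in\f_{Q^2}^*$ with $a^{Q+1}\ne1$, and a prime $n>q$ with $n\equiv d\pmod L$. Since $a^q=a^Q$, the map $M$ permutes $\mu_L$, and so does $M^d$. By Lemma~\ref{basic}, $f$ is a PB. Hence $q_0(d)>d^{3/2}$ for infinitely many $d$.

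We have not obtained an explicit upper bound for $q_0(d)$. In particular, we do not know whether $q_0(d)$ can be taken to be a polynomial in $d$.

\end{document}
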